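\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof: }}{\hfill$\square$\par\medskip}

\begin{document}

\title{Universal Vassiliev Invariants over Closed Surfaces:\\
a Counterexample on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit weight system on the torus which does not integrate
to a link invariant. Hence the universal Vassiliev invariant asserted by
Andersen and Mattes for all closed surfaces of positive genus does not exist
in genus one.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

One route to quantizing the moduli space of flat connections on a surface
$\Sigma$ passes through chord diagrams. Andersen, Mattes and Reshetikhin
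showed in \cite{AMR1} that the chord diagrams on $\Sigma$ form a Poisson
algebra. In \cite{AMR2} they showed that stacking links in $\Sigma\times[0,1]$
quantizes this algebra whenever a universal Vassiliev invariant is available,
and they constructed one for surfaces with boundary; see also \cite{Lie}. The
main theorem of Andersen and Mattes \cite[theorem 5.4]{AM} asserts that
configuration space integrals give such an invariant for every closed oriented
surface of positive genus, the torus explicitly included. The closed case later
appeared as a problem of Kohno \cite[section 3.10]{Oh}. Bellingeri and Funar
\cite{BF} ruled out \emph{multiplicative} universal invariants of surface
braids, which leaves the question for links open. The elliptic versions of the
Kontsevich integral \cite{Hu}, \cite{Ka} take values in other spaces of
diagrams.

Our aim was a simpler proof of the theorem of \cite{AM}. No proof is possible,
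because \emph{the theorem is false}: there is no universal Vassiliev invariant
when $\Sigma$ is the torus. Definition \ref{universal} and theorem \ref{main}
give the precise statement. The argument is elementary and uses no outside
results. In section \ref{weights} we write down a weight system for
five-component links. In section \ref{links} three isotopies produce a linear
relation among six singular links with nine double points each, and the weight
system violates this relation. Section \ref{obstruction} also points out a sign
error in \cite{AM} which affects every genus, and proves a weaker form of
universality which does hold in every genus. We do not decide whether a
universal invariant exists in genus two or more.

As in \cite{AM}, $ch$ stands for the space of chord diagrams and $V$ for a
universal invariant. Coefficients lie in a field of characteristic zero.

Our weight system is modelled on the link-homotopy invariants of Lin
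\cite{Lin}, which followed work of Mellor and Thurston \cite{MT}. These are
combinations of triple linking numbers, with coefficients polynomial in the
linking numbers, chosen to survive the partial conjugations of Habegger and Lin
\cite{HL}. Definition \ref{admissible} is an analogue of Lin's conditions for
diagrams on the torus. The comparison of two stacking orders in section
\ref{six} is the device by which the Poisson bracket is computed in
\cite{AMR2}.

\section{Diagrams and invariants}

Let $\Sigma$ be a closed oriented surface, $I=[0,1]$ and $M=\Sigma\times I$.
General background can be found in \cite{BN}.

\begin{definition}
Take finitely many oriented circles, joined by $n$ chords with distinct
endpoints. A homotopy class of maps from this graph to $M$, or equivalently to
$\Sigma$, is a \emph{chord diagram} of degree $n$. The span of these diagrams
modulo the 4T-relations is $ch^{(n)}(M)$, and
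$\overline{ch(M)}=\prod_n ch^{(n)}(M)$. A \emph{weight system} is a function on
chord diagrams which respects the 4T-relations.
\end{definition}

We use the 4T-relations in the following form. Choose three strands $1,2,3$ of
a diagram inside a ball. For a cyclic permutation $(a,b,c)$ of $(1,2,3)$, add
inside the ball a chord from $a$ to $b$ and a chord from $a$ to $c$. Let
$\Delta_a$ be the diagram in which the first chord precedes the second along
$a$, minus the diagram in which it follows. The relations are
$\Delta_1=\Delta_2=\Delta_3$.

\begin{definition}
A \emph{singular link} $K$ is an oriented link diagram on $\Sigma$ in which some
crossings are declared to be double points. It stands for the linear
combination of links obtained by replacing each double point by the positive
crossing minus the negative one. Its chord diagram $D(K)$ has one chord, mapped
to a point, at each double point.
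\end{definition}

\begin{definition}\label{universal}
A \emph{universal Vassiliev invariant} is a link invariant $V=\sum_n V_n$ with
values in $\overline{ch(M)}$ such that, for every singular link $K$ with $n$
double points,
\[
V_k(K)=0\quad(k<n),\qquad V_n(K)=D(K).
\]
\end{definition}

This is the definition of \cite[section 3.3]{AMR2}. Up to rescaling $V_n$ by a
power of $2$, it is the property claimed in \cite[section 5.3]{AM}. We shall use
only invariance under regular isotopy, that is, under isotopies of $\Sigma$ and
the second and third Reidemeister moves. So it does not matter whether links are
framed.

\section{Weight systems on the torus}\label{weights}

In this section and the next, $\Sigma=\mathbb{R}^2/\Gamma$, where the lattice
$\Gamma$ has basis $x=(20,0)$, $y=(0,20)$. Indices $i,j,k$ run through
$\{0,1,2,3,4\}$. We fix five homotopy classes of loops,
\[
a_0=0,\qquad a_1=x,\qquad a_2=y,\qquad a_3=-y,\qquad a_4=0 .
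\]
Let $R$ be the ring of rational polynomials in the ten variables
$t_{ij}=t_{ji}$, $i\neq j$, and put $t_{ii}=0$.

\subsection{Definition and basic properties}

\begin{definition}\label{admissible}
An \emph{admissible pair} $(\alpha,\beta)$ consists of homomorphisms
$\alpha_{ij}=-\alpha_{ji}:\Gamma\to R$ and polynomials $\beta_{ijk}\in R$,
alternating in $i,j,k$, such that
\begin{align}
\sum_j t_{ij}\,\alpha_{ij}&=0 &&\text{for all } i,\label{lift}\\
\alpha_{ij}(a_i)&=\sum_k t_{ik}\,\beta_{ijk} &&\text{for all } i,j.\label{cut}
\end{align}
\end{definition}

A \emph{numbering} of a chord diagram is a bijection from its circles to
$\{0,\dots,4\}$ under which circle $i$ has class $a_i$. A chord joining circles
$i$ and $j$ has \emph{type} $ij$. We define a number $w_0(D)$ for each numbered
diagram $D$. If some chord has both ends on one circle, we put $w_0(D)=0$.
Suppose now that there is no such chord.

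For a set $S$ of chords and $F\in R$, define $\langle S,F\rangle$ as follows:
apply $\partial/\partial t_{ij}$ to $F$ once for each chord of type $ij$ in $S$,
and then set all variables to zero. By the Leibniz rule,
\begin{equation}\label{leibniz}
\langle S,t_{ij}F\rangle=\sum_{c\in S\text{ of type }ij}\langle S-c,F\rangle .
\end{equation}

Cut each circle at a point which is not the end of a chord, and lift the
resulting interval to $\mathbb{R}^2$. Let $c$ be a chord running from a point
$P$ on circle $i$ to a point $Q$ on circle $j$. The lift of $c$ which starts at
the lifted point $\tilde P$ ends at $\tilde Q+z_c$ for some $z_c\in\Gamma$. With
$S$ the set of all chords of $D$, put
\begin{equation}\label{w}
w_0(D)=\sum_{c}\langle S-c,\alpha_{ij}(z_c)\rangle
+\frac12\sum_i\ \sum_{c<c'}\langle S-c-c',\beta_{ijk}\rangle .
\end{equation}
The first sum does not depend on the directions of the chords, since reversing
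$c$ changes the signs of both $\alpha_{ij}$ and $z_c$. In the second sum $c$ and
$c'$ have types $ij$ and $ik$, and $c$ comes before $c'$ along the cut circle
$i$.

Finally, for an unnumbered diagram $D$, let $w(D)$ be the sum of $w_0$ over all
numberings of $D$.

\begin{proposition}\label{isweight}
For an admissible pair, $w$ is a well-defined weight system.
\end{proposition}

\begin{proof}
Fix a numbering. The vectors $z_c$ lie in a discrete set, so they are constant
during a homotopy.

Translating the lift of circle $i$ by $\xi\in\Gamma$ adds $\xi$ to $z_c$ for
every chord $c$ starting on that circle. By (\ref{leibniz}) this changes
$w_0(D)$ by $\langle S,\sum_j t_{ij}\alpha_{ij}(\xi)\rangle$, which is zero by
(\ref{lift}).

Next move the cut on circle $i$ forward past the first chord $c$, of type $ij$.
Then $z_c$ increases by $a_i$, and $c$ becomes the last chord on this circle.
The first sum in (\ref{w}) changes by $\langle S-c,\alpha_{ij}(a_i)\rangle$. The
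second term changes by
\[
-\sum_{c'}\langle S-c-c',\beta_{ijk}\rangle
=-\Big\langle S-c,\sum_k t_{ik}\beta_{ijk}\Big\rangle ,
\]
where $c'$ runs over the other chords ending on circle $i$. These changes cancel
by (\ref{cut}). So $w_0$ is well defined.

Now consider a 4T-relation whose strands $1,2,3$ lie on circles $i,j,k$. Put the
cuts outside the ball, and let $S'$ be the set of chords outside it. We may
assume that no chord in $S'$ has both ends on one circle. The two diagrams in
$\Delta_1$ have the same vectors $z_c$ and differ only in the order of two
adjacent endpoints. If $i,j,k$ are distinct, it follows that
$w_0(\Delta_1)=\langle S',\beta_{ijk}\rangle$, and this is invariant under
cyclic permutations. If $i,j,k$ are not distinct, each $w_0(\Delta_a)$ is zero:
either a chord has both ends on one circle, or $\beta$ has a repeated index.
\end{proof}

\subsection{The three-form}

Let $e_0,\dots,e_4$ be the standard basis of $R^5$. Identify $\bigwedge^5R^5$
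with $R$ by $e_0\wedge\dots\wedge e_4=1$, and put $t_i=\sum_j t_{ij}e_j$. We
abbreviate
\begin{gather*}
s_i=t_{i2}+t_{i3}\quad(i=0,1,4),\\
p=t_{01}s_0,\qquad q=t_{14}s_4,\qquad
r=t_{04}\,(t_{04}s_1-t_{01}s_4-t_{14}s_0).
\end{gather*}

\begin{definition}
Let
\[
\theta=f_1\,e_0\wedge e_4+f_2\,t_0\wedge e_4+f_3\,e_0\wedge t_4
+f_4\,t_0\wedge t_4,
\]
where
\[
f_1=2pq+t_{13}r,\qquad f_2=(2s_1-t_{13})q,\qquad f_3=t_{13}p,\qquad
f_4=t_{13}s_1 .
\]
Put
\[
b_{ijk}=\theta\wedge e_i\wedge e_j\wedge e_k,\qquad
W_{ij}=\sum_k t_{ik}b_{ijk}=\theta\wedge e_i\wedge e_j\wedge t_i .
\]
\end{definition}

\begin{lemma}\label{identities}
\begin{enumerate}
\item[(a)] $W_{0j}=W_{4j}=0$ for all $j$, and $\sum_j t_{ij}W_{ij}=0$ for all
$i$.
\item[(b)] $W_{23}=W_{32}$.
\item[(c)] $t_{13}W_{13}+t_{14}W_{14}$ lies in the ideal
$(t_{03},t_{04},t_{23},t_{24})$.
\item[(d)] $t_{24}W_{24}-t_{34}W_{34}$ lies in the ideal $(t_{04},t_{14})$.
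\item[(e)] Modulo the ideal $J=(t_{03},t_{12},t_{13}^2)$ we have
\[
b_{014}\equiv b_{024}\equiv0,\qquad b_{124}\equiv t_{01}t_{02}t_{13}t_{34}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every term of $\theta$ contains $e_0$ or $t_0$, and also $e_4$ or $t_4$. The
last sum is $\theta\wedge e_i\wedge t_i\wedge t_i=0$.

(b) We have $W_{23}-W_{32}=\theta\wedge e_2\wedge e_3\wedge(t_2+t_3)$, so we may
work modulo $e_2,e_3$. In the basis $e_0,e_1,e_4$,
\[
t_0=(0,t_{01},t_{04}),\qquad t_4=(t_{04},t_{14},0),\qquad
t_2+t_3=(s_0,s_1,s_4).
\]
The determinants of $(e_0,e_4)$, $(t_0,e_4)$, $(e_0,t_4)$, $(t_0,t_4)$, each
followed by $t_2+t_3$, are $-s_1$, $p$, $q$, $r$. So up to sign $W_{23}-W_{32}$
equals
\begin{align*}
-f_1s_1+f_2p+f_3q+f_4r
&=pq\big(-2s_1+(2s_1-t_{13})+t_{13}\big)\\
&\quad+t_{13}r(-s_1+s_1)=0 .
\end{align*}

(c) Write $t_1=u+v$ with $u=t_{01}e_0+t_{12}e_2$ and $v=t_{13}e_3+t_{14}e_4$.
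The polynomial in question is $\theta\wedge e_1\wedge v\wedge u$. Work modulo
the given ideal and modulo $e_1$. Then $p=t_{01}t_{02}$, $q=t_{14}t_{34}$,
$r=0$, $t_0=t_{02}e_2$ and $t_4=t_{34}e_3$, so
\begin{align*}
e_0\wedge u&=t_{12}\,e_0\wedge e_2, & t_0\wedge u&=-p\,e_0\wedge e_2,\\
e_4\wedge v&=t_{13}\,e_4\wedge e_3, & t_4\wedge v&=-q\,e_4\wedge e_3 .
\end{align*}
Up to sign we obtain
\begin{align*}
&f_1t_{12}t_{13}-f_2\,p\,t_{13}-f_3\,t_{12}\,q+f_4\,pq\\
&\qquad=pq\,t_{13}\big(2t_{12}-(2s_1-t_{13})-t_{12}+s_1\big)=0,
\end{align*}
because $s_1=t_{12}+t_{13}$.

(d) Put $h=pe_0+s_1t_0$. Then
\begin{equation}\label{mode4}
\theta\wedge e_4=t_{13}\,h\wedge t_4\wedge e_4 .
\end{equation}
Modulo $(t_{04},t_{14})$ we have $t_4=t_{24}e_2+t_{34}e_3$, and hence
\[
t_{24}\,t_4\wedge e_2=-t_{34}\,t_4\wedge e_3=-t_{24}t_{34}\,e_2\wedge e_3 .
\]
So the polynomial in question becomes
\[
-t_{13}t_{24}t_{34}\;h\wedge e_2\wedge e_3\wedge e_4\wedge(t_2+t_3).
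\]
This vanishes, since $h\equiv t_{01}(s_0e_0+s_1e_1)\equiv t_{01}(t_2+t_3)$
modulo $e_2,e_3,e_4$.

(e) Modulo $J$ we have $t_{13}h\equiv t_{01}t_{02}t_{13}\,e_0$. By
(\ref{mode4}),
\[
b_{ij4}\equiv t_{01}t_{02}t_{13}\;e_0\wedge t_4\wedge e_i\wedge e_j\wedge e_4 .
\]
The wedge product is $0$ for $i=0$, and it is $t_{34}$ for $(i,j)=(1,2)$.
\end{proof}

\subsection{Correction terms}

It remains to supply the terms $\alpha_{ij}$. Only their existence will matter.

\begin{proposition}\label{pair}
Let $m=t_{01}t_{02}t_{34}$. There is an admissible pair with
$\beta_{ijk}=m\,b_{ijk}$.
\end{proposition}

\begin{proof}
For a skew-symmetric $5\times5$ matrix $X$ put $d_iX=\sum_j t_{ij}X_{ij}$. Note
that $\sum_i d_iX=0$. We shall find skew-symmetric matrices $X,Y$ with entries
in $m^{-1}R$ such that, for all $i$ and $j$,
\[
X_{1j}=W_{1j},\qquad Y_{2j}=W_{2j},\qquad Y_{3j}=-W_{3j},\qquad d_iX=d_iY=0 .
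\]
Then $\alpha_{ij}(x)=mX_{ij}$ and $\alpha_{ij}(y)=mY_{ij}$ satisfy (\ref{lift}),
and they satisfy (\ref{cut}) for $i=1,2,3$. For $i=0,4$ both sides of
(\ref{cut}) vanish, by lemma \ref{identities}(a).

Row $1$ of $X$ is prescribed, and $d_1X=0$ by (a). We have
\[
d_3X+d_4X=-(t_{13}W_{13}+t_{14}W_{14})
-\sum_{i=0,2}\ \sum_{j=3,4}t_{ij}X_{ij}.
\]
By (c) we can choose $X_{03},X_{04},X_{23},X_{24}\in R$ so that this is zero.
Now solve $d_3X=0$ for $X_{34}\in t_{34}^{-1}R$, and solve $d_0X=0$ for
$X_{02}\in t_{02}^{-1}R$. Then $d_4X=0$, and $d_2X=0$ because $\sum_i d_iX=0$.

Rows $2$ and $3$ of $Y$ are prescribed. They are consistent by (b), and
$d_2Y=d_3Y=0$ by (a). We have
\[
d_4Y=-(t_{24}W_{24}-t_{34}W_{34})-t_{04}Y_{04}-t_{14}Y_{14}.
\]
By (d) we can choose $Y_{04},Y_{14}\in R$ so that this is zero. Finally solve
$d_0Y=0$ for $Y_{01}\in t_{01}^{-1}R$. Then $d_1Y=0$ because $\sum_i d_iY=0$.
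\end{proof}

From now on $w$ is the weight system of this pair.

\section{Singular links on the torus}\label{links}

\subsection{Two projections}

We draw $\Sigma$ as the square $[-10,10]^2$ and consider the following curves
(figure \ref{fig}).
\begin{itemize}
\item $C_0$ is the unit circle about the origin, run counterclockwise.
\item $C_1$ is the horizontal axis, heading east.
\item $C_2$ is the vertical axis, heading north.
\item $C_3$ is the vertical line through $(-6,0)$, heading south.
\item $C_4$ is the counterclockwise boundary of a thin band, which follows one
of the two polygonal arcs
\begin{align*}
\gamma&:\ (-7,4)\to(-4,4)\to(-4,-4)\to(4,-4),\\
\gamma'&:\ (-7,4)\to(4,4)\to(4,-4).
\end{align*}
\end{itemize}
Thus $C_i$ has class $a_i$. The band starts at its \emph{foot} and ends at its
\emph{tip}. The \emph{forward side} of $C_4$ runs from the foot to the tip, and
the \emph{return side} runs back.

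\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27,>=stealth]
\foreach \s in {0,23}{
\begin{scope}[xshift=\s cm]
\draw[dotted] (-10,-10) rectangle (10,10);
\draw[->] (-10,0)--(10,0); \node at (8.5,1.2) {$C_1$};
\draw[->] (0,-10)--(0,10); \node at (1.5,8.5) {$C_2$};
\draw[->] (-6,10)--(-6,-10); \node at (-7.6,-8.5) {$C_3$};
\draw (0,0) circle (1); \node at (1.9,-1.9) {$C_0$};
\node at (-3.5,5.7) {$C_4$};
\foreach \a/\b in {1/0,-1/0,0/1,0/-1,-6/3.5,-6/4.5}
  {\fill (\a,\b) circle (0.25);}
\end{scope}}
\draw[very thick,->] (-7,3.5)--(-4.5,3.5)--(-4.5,-4.5)--(4,-4.5);
\draw (4,-4.5)--(4,-3.5)--(-3.5,-3.5)--(-3.5,4.5)--(-7,4.5)--(-7,3.5);
\begin{scope}[xshift=23cm]
\draw[very thick,->] (-7,3.5)--(3.5,3.5)--(3.5,-4);
\draw (3.5,-4)--(4.5,-4)--(4.5,4.5)--(-7,4.5)--(-7,3.5);
\end{scope}
\end{tikzpicture}
\caption{The projections of $K$ (left) and $K'$ (right). The forward side of
$C_4$ is drawn thick, and the dots are double points.}\label{fig}
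\end{figure}

Make all six points of $C_0\cap C_1$, $C_0\cap C_2$ and $C_3\cap C_4$ double
points, and let $C_1$ cross over $C_2$. We think of $C_0\cup C_1\cup C_2$ as
lying near the middle of $\Sigma\times I$. A strand has \emph{level} $+$ if it
passes above these curves and level $-$ if it passes below. Five crossings are
still to be specified.

\begin{definition}
For signs $\epsilon,\epsilon_1,\epsilon_2$, let
$K(\epsilon,\epsilon_1,\epsilon_2)$ be the singular link which uses $\gamma$ and
in which
\begin{itemize}
\item $C_3$, the foot and the return side have level $\epsilon$;
\item the forward side crosses $C_1$ at level $\epsilon_1$ and $C_2$ at level
$\epsilon_2$.
\end{itemize}
Define $K'(\epsilon,\epsilon_1,\epsilon_2)$ in the same way using $\gamma'$.
\end{definition}

\subsection{Isotopies}

\begin{lemma}\label{isotopy}
For all choices of signs,
$K(\epsilon,\epsilon_1,\epsilon_2)=K'(\epsilon,\epsilon_1,\epsilon_2)$ up to
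regular isotopy.
\end{lemma}

\begin{proof}
In the motions below, a small disc around each double point is fixed or
translated. They therefore apply to every resolution of the double points.

\emph{Case 1: $\epsilon_1=\epsilon_2$.} Each side of the band stays at one level
while it passes $C_1$ and $C_2$. Sweep the two sides across the square
$[-4,4]^2$, keeping them parallel. This takes $K$ to $K'$.

\emph{Case 2: $\epsilon_2=\epsilon\neq\epsilon_1$.} The band clasps $C_1$ and
passes $C_2$ at level $\epsilon$. In $K$, pull the tip back across $C_2$ to
$(-4,-2)$. In $K'$, pull the tip back to $(4,-2)$. Then, still in $K'$, move
$C_3$ and the foot $8$ units east, shortening the horizontal part of the band.
This is an isotopy because everything being moved has level $\epsilon$. The two
diagrams now differ only by a translation of $C_3\cup C_4$ by $(8,0)$. Translate
$C_3\cup C_4$ in the second diagram a further $12$ units east. It slides along
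$C_1$ without meeting $C_0\cup C_2$, and we arrive at the first diagram.

\emph{Case 3: $\epsilon_1=\epsilon\neq\epsilon_2$.} The band clasps $C_2$ and
passes $C_1$ at level $\epsilon$. In $K'$, pull the tip back across $C_1$ until
the band runs straight from $(-7,4)$ to $(4,4)$. In $K$, slide the foot $8$
units south along $C_3$, shortening the vertical part of the band, until the
band runs straight from $(-7,-4)$ to $(4,-4)$. Again everything being moved has
level $\epsilon$. Now translate this band a further $12$ units south. It slides
along $C_2$ and $C_3$ without meeting $C_0\cup C_1$, and we arrive at the
diagram obtained from $K'$.
\end{proof}

Cases 2 and 3 use the translations of the torus. They have no counterpart in
higher genus.

\subsection{Six diagrams}\label{six}

A crossing is positive if the upper and lower directions, in this order, form a
positive basis. In both projections the forward side crosses $C_1$ heading south
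and $C_2$ heading east. These two crossings therefore have signs $\epsilon_1$
and $\epsilon_2$. Making both of them double points gives singular links
\[
K(\epsilon)=\sum_{\epsilon_1,\epsilon_2}\epsilon_1\epsilon_2\,
K(\epsilon,\epsilon_1,\epsilon_2),\qquad
K'(\epsilon)=\sum_{\epsilon_1,\epsilon_2}\epsilon_1\epsilon_2\,
K'(\epsilon,\epsilon_1,\epsilon_2)
\]
with eight double points. By lemma \ref{isotopy}, $K(\epsilon)=K'(\epsilon)$.

We pass from $K(-)$ to $K(+)$ by switching three crossings, one at a time:
\begin{enumerate}
\item the crossing of $C_3$ with $C_1$, which becomes positive;
\item the crossing of the return side with $C_1$, which becomes negative;
\item the crossing of the return side with $C_2$, which becomes negative.
\end{enumerate}
Hence $K(+)-K(-)=K_1-K_2-K_3$, where $K_l$ has a ninth double point at the
$l$-th of these crossings. The same holds for $K'$, and subtracting gives:

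\begin{proposition}\label{relation}
Up to regular isotopy, $K_1-K_2-K_3=K_1'-K_2'-K_3'$.
\end{proposition}

Put $D_l=D(K_l)$ and $D_l'=D(K_l')$.

\begin{proposition}\label{value}
$w(D_1)-w(D_1')=8$, while $w(D_l)=w(D_l')$ for $l=2,3$.
\end{proposition}

\begin{proof}
Cut $C_1,C_2,C_3$ at the boundary of the square, cut $C_4$ at the foot, and cut
$C_0$ at some fixed point. Lift everything into the square. Then every $z_c$ is
zero, so only the second term of (\ref{w}) is present.

Each diagram has two numberings: the one given by the subscripts of the $C_i$,
and the one with $0$ and $4$ interchanged. In the latter there is no chord of
type $34$, since $C_3$ does not meet $C_0$. It contributes nothing, because
every $\beta_{ijk}$ is divisible by $t_{34}$.

For the first numbering, read along each cut circle the numbers of the circles
to which its chords lead. The value of (\ref{w}) depends only on these words.
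The words on $C_0$ and $C_3$ are the same for $D_l$ and $D_l'$. The others are
\[
\begin{array}{c|lll}
 & C_1 & C_2 & C_4\\ \hline
D_1  & 3400 & 400  & 3123\\
D_1' & 3004 & 004  & 3213\\ \hline
D_2  & 4400 & 400  & 31213\\
D_2' & 0044 & 004  & 32113\\ \hline
D_3  & 400  & 4400 & 31223\\
D_3' & 004  & 0044 & 32123
\end{array}
\]
So $D_l'$ arises from $D_l$ by exchanges $40\to04$ on $C_1$ and $C_2$, and a
single exchange $12\to21$ on $C_4$. An exchange $jk\to kj$ of adjacent chords
$c,c'$ on circle $i$ lowers (\ref{w}) by $\langle S-c-c',\beta_{ijk}\rangle$.

None of the six diagrams has a chord of type $03$ or $12$, or two chords of type
$13$. Hence $\langle S-c-c',\,\cdot\,\rangle$ vanishes on $J$, and lemma
\ref{identities}(e) applies. The exchanges on $C_1$ and $C_2$ involve
$\beta_{140}=\beta_{014}$ and $\beta_{240}=\beta_{024}$, so they contribute
zero. The exchange on $C_4$ involves $\beta_{412}=\beta_{124}$ and contributes
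\[
\big\langle S-c-c',\ t_{01}^2\,t_{02}^2\,t_{34}^2\,t_{13}\big\rangle .
\]
For $l=1$ the set $S-c-c'$ consists of two chords of each of the types $01$,
$02$, $34$ and one chord of type $13$, so the value is $2^3=8$. For $l=2,3$
there is no chord of type $13$, and the value is $0$.
\end{proof}

\section{The obstruction}\label{obstruction}

\subsection{Non-existence of the invariant}

\begin{theorem}\label{main}
Let $\Sigma$ be the torus. No invariant $v$ of regular isotopy satisfies
$v(K)=w(D(K))$ for all singular links $K$ with nine double points. Consequently
there is no universal Vassiliev invariant for links in $\Sigma\times I$, framed
or unframed.
\end{theorem}

\begin{proof}
By propositions \ref{relation} and \ref{value}, such a $v$ would give
\begin{align*}
0&=v(K_1-K_2-K_3-K_1'+K_2'+K_3')\\
 &=w(D_1-D_2-D_3-D_1'+D_2'+D_3')=8 .
\end{align*}
By propositions \ref{isweight} and \ref{pair}, $w$ is a linear function on
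$ch^{(9)}(M)$. If $V$ were universal, $v=w\circ V_9$ would be an invariant of
the kind just excluded.
\end{proof}

Since $w$ vanishes on every diagram having a chord with both ends on one circle,
the theorem remains true if the one-term relation is imposed on $ch(M)$.

\subsection{Boundary faces}

Theorem \ref{main} does not depend on locating an error in \cite{AM}, but one
can be identified. The proof of \cite[theorem 4.5]{AM} applies Stokes' theorem
and claims that the two faces on which an internal vertex reaches
$\Sigma\times\{1\}$ or $\Sigma\times\{0\}$ cancel.

The form attached to an edge is a pulled-back Thom form, multiplied by a sign
which records which end of the edge is higher. Three edges meet at an internal
vertex. Moving the vertex from the top to the bottom therefore multiplies the
integrand by $(-1)^3$, in agreement with the formula displayed in that proof.
But the orientation $\partial M=\Sigma\times\{1\}-\Sigma\times\{0\}$ supplies a
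second sign, so the two contributions add. For the graph with one internal
vertex, each of them is a Thom form of the small diagonal in $\Sigma^3$, which
registers third Reidemeister moves. This step does not involve the genus, so the
argument of \cite{AM} does not establish the theorem in higher genus either.

\subsection{What holds in every genus}

The word ``universal'' can also be taken to mean only that all finite type
invariants factor through $V$. In that sense existence holds for every closed
oriented $\Sigma$, by standard linear algebra.

Let $\mathcal{L}$ be the span of the isotopy classes of unframed links in $M$,
and let $\mathcal{L}_n$ be the span of the singular links with $n$ double
points. We use the known fact that $D(K)\mapsto K$ defines a linear surjection
\[
\lambda_n:ch^{(n)}(M)\longrightarrow\mathcal{L}_n/\mathcal{L}_{n+1},
\]
see \cite[section 3]{Lie}.

\begin{proposition}
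For every closed oriented surface $\Sigma$ there is a link invariant
$V=\sum_nV_n$ with values in $\overline{ch(M)}$ such that:
\begin{enumerate}
\item if $K$ has $n$ double points, then $V_k(K)=0$ for $k<n$, and
$V_n(K)-D(K)\in\ker\lambda_n$;
\item every invariant vanishing on $\mathcal{L}_{n+1}$ is a linear function of
$V_0,\dots,V_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a linear projection $\mathcal{L}\to\mathcal{L}_n$ and a linear section of
$\lambda_n$, and let $V_n$ be the composite
\[
\mathcal{L}\to\mathcal{L}_n\to\mathcal{L}_n/\mathcal{L}_{n+1}\to ch^{(n)}(M).
\]
The first claim is immediate. The kernel of $V_n$ on $\mathcal{L}_n$ is
$\mathcal{L}_{n+1}$. By induction, the common kernel of $V_0,\dots,V_n$ on
$\mathcal{L}$ is $\mathcal{L}_{n+1}$, which gives the second claim.
\end{proof}

The substance of definition \ref{universal} thus lies in the kernel of
$\lambda_n$. On the torus, $\ker\lambda_9$ contains
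$D_1-D_2-D_3-D_1'+D_2'+D_3'$, and this element is not a consequence of the
four-term and one-term relations. Whether such an element exists in genus at
least two is left open.

\begin{thebibliography}{AMR2}

\bibitem[AM]{AM} J.~E. Andersen and J. Mattes, \emph{Configuration space
integrals and universal Vassiliev invariants over closed surfaces},
arXiv:q-alg/9704019.

\bibitem[AMR1]{AMR1} J.~E. Andersen, J. Mattes and N. Reshetikhin, \emph{The
Poisson structure on the moduli space of flat connections and chord diagrams},
Topology 35 (1996), 1069--1083.

\bibitem[AMR2]{AMR2} J.~E. Andersen, J. Mattes and N. Reshetikhin,
\emph{Quantization of the algebra of chord diagrams}, Math. Proc. Cambridge
Philos. Soc. 124 (1998), 451--467; arXiv:q-alg/9701018.

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology
34 (1995), 423--472.

\bibitem[BF]{BF} P. Bellingeri and L. Funar, \emph{Braids on surfaces and finite
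type invariants}, arXiv:math/0309245.

\bibitem[HL]{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up
to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem[Hu]{Hu} P. Humbert, \emph{Int\'egrale de Kontsevich elliptique et
enchev\^etrements en genre sup\'erieur}, thesis, Universit\'e de Strasbourg,
2012.

\bibitem[Ka]{Ka} R. Katz, \emph{Elliptic associators and the LMO functor},
arXiv:1412.7848.

\bibitem[Lie]{Lie} J. Lieberum, \emph{Universal Vassiliev invariants of links in
coverings of 3-manifolds}, arXiv:math/0105019.

\bibitem[Lin]{Lin} X.-S. Lin, \emph{Finite type link-homotopy invariants},
arXiv:math/0012095.

\bibitem[MT]{MT} B. Mellor and D. Thurston, \emph{On the existence of finite
type link homotopy invariants}, arXiv:math/0010206.

\bibitem[Oh]{Oh} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and
3-manifolds}, Geom. Topol. Monogr. 4 (2002), 377--572; arXiv:math/0406190.

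\end{thebibliography}

\end{document}
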